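\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\whT}{\widehat{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the long-range Bernoulli model]{A short proof of localization
for the alloy-type Anderson--Bernoulli model with long-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Liu, Shi and Zhang: the alloy-type
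Anderson--Bernoulli model on $\Z^d$ with exponentially decaying hopping is localized near
the top of its spectrum. We keep Bourgain's free sites and his use of Sperner's theorem.
The initial scale is treated by an elementary quadratic form bound, without Floquet--Bloch
theory or an uncertainty principle. All decay estimates beyond that scale come from one
maximum principle, and the multi-scale analysis is run only once, at a fixed energy. The
proof also removes the non-degeneracy assumption on the maxima of the hopping symbol.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The two classical routes to Anderson localization on $\Z^d$, multi-scale analysis (MSA)
\cite{FS83,vDK89} and fractional moments \cite{AM93}, both rely on some regularity of the
single-site distribution. For Bernoulli variables the usual Wegner estimate is lost. In
dimension one, transfer matrices make up for this \cite{CKM87}, but they do not apply to
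general long-range hopping or in higher dimensions.

Bourgain \cite{Bou04} showed that for the Laplacian with the alloy-type potential
$\sum_m2^{-|n-m|}\eps_m$, a Wegner estimate can be proved inside the induction on scales,
by means of \emph{free sites} and Sperner's theorem. Combined with unique continuation,
this idea led to localization near the edge for the standard Bernoulli model on $\R^d$
\cite{BK05,GK13}, on $\Z^2$ \cite{DS20}, on $\Z^3$ \cite{LZ22}, and recently on every
$\Z^d$ \cite{LLZ26}. For long-range hopping, unique continuation may fail already on $\Z$;
see \cite{LSZ26}, where the standard Bernoulli model on $\Z$ is treated for rational
symbols.

Liu, Shi and Zhang \cite{LSZ25} extended Bourgain's alloy-type theorem to exponentially
decaying hopping whose symbol has finitely many maxima, all non-degenerate. Our purpose is
to give a much shorter proof of their result.

\subsection{Main results}
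Write $|n|=\max_i|n_i|$ and $u_m(n)=2^{-|n-m|}$ for $n,m\in\Z^d$. Given $\lambda>0$ and
$t\in[-1,1]^{\Z^d}$, consider on $\ell^2(\Z^d)$
\[
H(t)=T+D(t),\qquad D(t)=\lambda\sum_{m\in\Z^d}t_mu_m ,
\]
where $u_m$ acts by multiplication and $T(n,n')=T(n-n')$. The random operator is
$H(\eps)$, with $\eps_m$ independent and $\P(\eps_m=\pm1)=\frac12$. We assume:
\begin{itemize}
\item[\textbf{(H1)}] the symbol $\whT(x)=\sum_nT(n)e^{2\pi in\cdot x}$, $x\in\T^d$, is real
and not constant;
\item[\textbf{(H2)}] $|T(n)|\le C_Te^{-c|n|}$ for some $C_T,c>0$.
\end{itemize}
Put $M=\max\whT$ and $E^*=M+\lambda\sum_m2^{-|m|}$. Almost surely $E^*$ is the top of the
spectrum of $H(\eps)$.

\begin{thm}\label{main}
Assume \textbf{\textup{(H1)}} and \textbf{\textup{(H2)}}, and let $d\ge1$, $\lambda>0$.
There is $\delta=\delta(\lambda,T,d)>0$ such that almost surely $H(\eps)$ has pure point
spectrum in $[E^*-\delta,E^*]$, and every eigenfunction with eigenvalue in this interval
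decays exponentially.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1]{LSZ25}. That theorem has the further hypothesis, called
(A3) there, that $M-\whT$ has finitely many zeros and grows quadratically away from them.
In particular its symbols are not constant. (For a constant symbol $H(\eps)$ is diagonal.)
\end{rmk}

Theorem \ref{main} will be deduced from Green's function estimates at a fixed energy. Let
$\ell_0$ be a large integer and set
\begin{equation}\label{par}
\begin{gathered}
J=2000d,\qquad \tau=\frac1{20J},\qquad \delta=\ell_0^{-\tau/2},\qquad
\gamma=\ell_0^{-\tau},\\
\ell_{k+1}=\lfloor\ell_k^{3/2}\rfloor,\qquad \gamma_0=2\gamma,\qquad
\gamma_{k+1}=\gamma_k-\ell_k^{-0.05}.
\end{gathered}
\end{equation}
For large $\ell_0$ we have $\gamma\le\gamma_k\le\min\{c,\log2\}$ for all $k$. Let
$\Lambda_r(x)=\{n\in\Z^d:|n-x|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. A \emph{$k$-cube} is
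a set $Q=\Lambda_{\ell_k}(x)$ with $x\in\Z^d$, and its double is
$Q^+=\Lambda_{2\ell_k}(x)$. We write $H_Q(t)$ for the restriction of $H(t)$ to $Q$, and
$G_Q=(H_Q(t)-E)^{-1}$.

\begin{defn}
Fix an energy $E$. Below, $t$ ranges over $[-1,1]^{\Z^d}$.
\begin{itemize}
\item A $k$-cube $Q$ is \emph{regular for $t$} if $G_Q$ exists and
\[
|G_Q(x,y)|\le\exp\big(\ell_k^{0.9}-\gamma_k|x-y|\big)\quad\text{for all }x,y\in Q .
\]
\item A $k$-cube $Q$ is \emph{good} if it is regular for every $t$ that equals $\eps$ on
$Q^+$. Otherwise it is \emph{bad}.
\item A site $m$ is \emph{$k$-free} if every $k$-cube $Q$ with $m\in Q^+$ is regular for
every $t$ that equals $\eps$ on $Q^+\setminus\{m\}$.
\end{itemize}
\end{defn}

Whether $Q$ is good depends only on the variables in $Q^+$. Whether $m$ is $k$-free depends
only on those in $\Lambda_{4\ell_k}(m)\setminus\{m\}$. The next two theorems are proved
together, by induction on $k$.

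\begin{thm}\label{good}
Let $\ell_0$ be sufficiently large in terms of $\lambda,T,d$. For all $E\ge E^*-2\delta$
and $k\ge0$, each $k$-cube is bad with probability at most $\ell_k^{-20d}$.
\end{thm}

\begin{thm}\label{free}
In the same setting, each site fails to be $k$-free with probability at most
$\sum_{i\le k}\ell_i^{-1}\le\frac12$.
\end{thm}

\begin{rmk}
The corresponding auxiliary estimate \cite[Theorem 1.2]{LSZ25} has a superpolynomial
probability bound. We neither need nor reprove that bound, and we do not treat the
continuum model in the appendix of \cite{LSZ25}.
\end{rmk}

\subsection{Ingredients of the proof}
The mechanism of the Wegner estimate is Bourgain's \cite{Bou04}, as presented in
\cite{LSZ25}. One keeps a supply of free sites, bounds their influence on an eigenvalue
from both sides, and applies Sperner's theorem. The proof differs from \cite{LSZ25} in four
places.

\begin{itemize}
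\item \emph{The initial scale.} In \cite{LSZ25} this step uses a periodic approximation,
Floquet--Bloch theory, Klopp's uncertainty principle \cite{Klo02} and Dudley's estimate. We
use only that the sites with $\eps_m=-1$ are relatively dense, as is done for the Laplacian
in \cite{GK13,DS20}. For $d\ge2$ the tails of $u_m$ then open a large enough gap, whatever
$T$ is. For $d=1$ we bound $M-T$ from below by a product of first-order difference
operators, which handles several maxima as easily as one.

\item \emph{Decay.} The usual iteration of the resolvent identity \cite{FS83,vDK89} is
stated once, as a maximum principle (Lemma \ref{max}; compare the subharmonicity arguments
of \cite{Chu14}). It applies to Green's functions, eigenvectors and generalized
eigenfunctions, and it already allows for a small change of the energy.

\item \emph{Free sites.} Goodness is required uniformly in the distant variables, as in
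\cite{KSS98}, and a site is called free only if it is harmless for \emph{all} nearby cubes.
With these definitions no event has to be trimmed. Bourgain's distributional inequality is
replaced by its elementary core, Lemma \ref{sperner}, with a fixed number of blocks.

\item \emph{The energy.} In \cite{LSZ25} the energy is eliminated by a second MSA, for
pairs of cubes and with several bad regions. We instead approximate a generalized
eigenvalue by an eigenvalue of a finite cube, following \cite{BK05,GK13}. Because the
exponent in Theorem \ref{good} is large, one such approximation is enough, and independent
shells can replace the percolation argument of those papers.
\end{itemize}

Apart from the spectral theorem and elementary analysis and probability, we quote only
Sperner's theorem and Rellich's theorem. Both are stated in \S\ref{wegsec}.

\subsection{Structure of the paper and the notation}
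Section \ref{sec2} proves Theorems \ref{good} and \ref{free} for $k=0$, and Section
\ref{sec3} carries out the inductive step. Theorem \ref{main} is proved in Section
\ref{sec4}. Appendix \ref{app} recalls the proof of Shnol's theorem.

The letter $C$ denotes constants that depend only on $\lambda,T,d$. Inequalities involving
$\ell_k$ are asserted for $\ell_0$ large in terms of $\lambda,T,d$, uniformly in $k$ and
$E$. We write $\#X$ for the cardinality of $X$, $\one_X$ for its indicator, and $\|\cdot\|$
for the $\ell^2$ or operator norm.

\section{Green's function estimates at the initial scale}\label{sec2}

\subsection{A deterministic gap}

\begin{lem}\label{gap}
Let $Q$ be a cube, $R\ge1$ an integer and $t\in[-1,1]^{\Z^d}$. Suppose that every point of
$Q$ is within distance $R$ of $Z=\{m:t_m=-1\}$. Then $E^*-H_Q(t)\ge2\lambda2^{-R}$. If
$d=1$, then also $E^*-H_Q(t)\ge C^{-1}R^{-C}$.
\end{lem}

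\begin{proof}
For $\psi$ supported in $Q$,
\begin{equation}\label{form}
q:=\langle\psi,(E^*-H(t))\psi\rangle\ \ge\ \langle\psi,(M-T)\psi\rangle
+2\lambda\sum_{m\in Z}\langle\psi,u_m\psi\rangle ,
\end{equation}
and all terms on the right are non-negative. Since $\sum_{m\in Z}u_m\ge2^{-R}$ on $Q$, the
first claim follows.

Let $d=1$. The function $M-\whT\ge0$ is real analytic and not identically zero, so it has
finitely many zeros, each of finite order. List them with multiplicity as
$\theta_1,\dots,\theta_\nu$ and put $z_j=e^{2\pi i\theta_j}$. Then
\begin{equation}\label{factor}
\prod_{j=1}^\nu|e^{2\pi ix}-z_j|^2\le C\big(M-\whT(x)\big),\qquad x\in\T .
\end{equation}
Define $f_0=\psi$ and $f_j(n)=f_{j-1}(n-1)-z_jf_{j-1}(n)$ for $1\le j\le\nu$. By
Plancherel's identity, \eqref{factor} and \eqref{form}, we have $\|f_\nu\|^2\le Cq$. Also,
$f_j(m)$ is a fixed linear combination of $\psi(m-j),\dots,\psi(m)$. Hence
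$|f_j(m)|^2\le C\langle\psi,u_m\psi\rangle$, and \eqref{form} gives
$\|\one_Zf_j\|^2\le Cq$ for $0\le j\le\nu$.

As $|z_j|=1$, the moduli of $f_{j-1}(n-1)$ and $f_{j-1}(n)$ differ by at most $|f_j(n)|$.
Each $n$ in the support of $f_{j-1}$ is within $R+\nu$ of a point of $Z$. Summing the
increments between these two points gives
\[
|f_{j-1}(n)|\le\sum_{|i|\le R+\nu}\big(|\one_Zf_{j-1}|+|f_j|\big)(n+i).
\]
Therefore $\|f_{j-1}\|\le CR\,(\sqrt q+\|f_j\|)$. Using this for $j=1,\dots,\nu$ yields
$\|\psi\|\le CR^\nu\sqrt q$.
\end{proof}

\subsection{Proof of Theorems \ref{good} and \ref{free}: the initial scale}
Let $\ell=\ell_0$ and $R=\lceil(50d\log\ell)^{1/d}\rceil$. For this $R$, Lemma \ref{gap}
gives a gap of at least $3\delta=3\ell^{-\tau/2}$. This follows from its first bound if
$d\ge2$, and from its second bound if $d=1$.

A cube of radius $R$ has $v\ge50d\log\ell$ sites. The probability that $\eps$ equals $-1$
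at fewer than two of them is $(v+1)2^{-v}\le e^{-v/2}\le\ell^{-25d}$. Fix a site $m$. With
probability at least $1-\ell^{-20d}$, every cube of radius $R$ inside $\Lambda_{4\ell}(m)$
contains two sites where $\eps=-1$. We show that $m$ is then $0$-free. This also makes
$\Lambda_\ell(m)$ good, so it proves both theorems for $k=0$.

Let $Q$ be a $0$-cube with $m\in Q^+$, and let $t=\eps$ on $Q^+\setminus\{m\}$. For
$x\in Q$, the cube $\Lambda_R(x)\subset Q^+\subset\Lambda_{4\ell}(m)$ still contains a site
where $t=-1$. By Lemma \ref{gap}, $E-H_Q(t)\ge\delta$.

We finish with the Combes--Thomas argument \cite{CT73}. Fix $y\in Q$ and let
$\rho(x)=\gamma_0|x-y|$. Schur's test and \textbf{(H2)} give
\[
\|e^{\rho}H_Q(t)e^{-\rho}-H_Q(t)\|\le\sum_n|T(n)|\big(e^{\gamma_0|n|}-1\big)
\le C\gamma_0\le\frac\delta2 ,
\]
because $\gamma_0=2\delta^2$. Hence $\|e^\rho G_Qe^{-\rho}\|\le2/\delta$, and so
$|G_Q(x,y)|\le\frac2\delta e^{-\gamma_0|x-y|}$. Thus $Q$ is regular for $t$. \qed

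\section{Green's function estimates: the large scales}\label{sec3}

In this section $E\ge E^*-2\delta$ and $k\ge0$ are fixed, and
\[
\ell=\ell_k,\qquad L=\ell_{k+1},\qquad\gamma'=\gamma_{k+1},\qquad\eta=\exp(-\ell^{1.3}).
\]
Note that if a $k$-cube $Q$ lies in a $(k+1)$-cube $\Lambda$, then $Q^+\subset\Lambda^+$.

\subsection{A maximum principle and the coupling lemma}
Both lemmas here are deterministic, and regularity refers to a fixed
$t\in[-1,1]^{\Z^d}$.

\begin{lem}\label{max}
Let $\Lambda$ be a $(k+1)$-cube or $\Z^d$, let $X\subset\Lambda$, and let
$|E'-E|\le e^{-\ell}$. Let $\psi$ be a polynomially bounded function on $\Lambda$. Suppose
that for every $k$-cube $Q\subset\Lambda$ not contained in $X$, the cube $Q$ is regular and
$(H_\Lambda(t)-E')\psi=0$ on $Q$. Then, with $\sup\emptyset=0$,
\[
|\psi(x)|\le\sup_{y\in X}e^{-\gamma'|x-y|}|\psi(y)|\quad\text{for all }x\in\Lambda .
\]
\end{lem}

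\begin{proof}
Put $K(x)=\max_{y\in\Lambda}e^{-\gamma'|x-y|}|\psi(y)|$. The maximum exists because $\psi$
is polynomially bounded. We claim that
\begin{equation}\label{half}
|\psi(y)|\le\tfrac12K(y)\quad\text{for }y\in\Lambda\setminus X .
\end{equation}
Choose a $k$-cube $Q$ with $\Lambda_\ell(y)\cap\Lambda\subset Q\subset\Lambda$, by sliding
$\Lambda_\ell(y)$ into $\Lambda$ if necessary. It contains $y$, so the hypothesis applies
to it, and
\[
\psi(y)=\sum_{w\in Q}G_Q(y,w)\Big((E'-E)\psi(w)-\sum_{z\in\Lambda\setminus Q}T(w-z)\psi(z)\Big).
\]
Here $|z-y|>\ell$ and $|T(w-z)|\le Ce^{-\gamma_k|w-z|}$. By regularity and the triangle
inequality,
\[
|\psi(y)|\le C\ell^de^{\ell^{0.9}}\Big(e^{-\ell}+\sum_{|n|>\ell}e^{-(\gamma_k-\gamma')|n|}\Big)K(y).
\]
By \eqref{par} the last sum is at most $C\ell^de^{-\ell^{0.95}}$, which proves
\eqref{half}.

Now fix $x$, and let $y$ attain the maximum that defines $K(x)$. If $y\notin X$, then
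\eqref{half} gives $K(x)\le\frac12e^{-\gamma'|x-y|}K(y)\le\frac12K(x)$. So either $y\in X$
or $K(x)=0$. Since $|\psi(x)|\le K(x)$, the lemma follows.
\end{proof}

\begin{lem}\label{couple}
A $(k+1)$-cube $\Lambda$ is regular in each of the following cases:
\begin{itemize}
\item[(a)] $\dist(E,\sigma(H_\Lambda(t)))\ge\eta$, and for some $b\in\Lambda$ all
non-regular $k$-cubes in $\Lambda$ lie in $B=\Lambda_{5\ell}(b)\cap\Lambda$;
\item[(b)] all $k$-cubes in $\Lambda$ are regular.
\end{itemize}
\end{lem}

\begin{proof}
(a) The entries of $G=G_\Lambda$ are at most $\eta^{-1}$ in modulus. Lemma \ref{max}
applies to $\psi=G(\cdot,y)$ with $E'=E$ and $X=X_y:=B\cup(\Lambda_{2\ell}(y)\cap\Lambda)$.
It gives
\begin{equation}\label{GX}
|G(x,y)|\le\max_{z\in X_y}e^{-\gamma'|x-z|}|G(z,y)|,\qquad x,y\in\Lambda .
\end{equation}
For $z\in X_y$ we have $|G(z,y)|\le\eta^{-1}e^{\gamma'(10\ell-|z-y|)}$. This is trivial if
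$|z-y|\le2\ell$. If $z\in B$, it follows by applying \eqref{GX} to $|G(y,z)|=|G(z,y)|$,
since $X_z\subset\Lambda_{10\ell}(z)$. Inserting this bound in \eqref{GX}, we get
\[
|G(x,y)|\le\exp\big(\ell^{1.3}+10\ell-\gamma'|x-y|\big)\le\exp\big(L^{0.9}-\gamma'|x-y|\big).
\]

(b) By Lemma \ref{max} with $X=\emptyset$, the matrix $H_\Lambda(t)$ has no eigenvalue
within $e^{-\ell}$ of $E$. As $e^{-\ell}\ge\eta$, case (a) applies.
\end{proof}

\subsection{The Wegner estimate}\label{wegsec}
We use two classical facts.
\begin{itemize}
\item \emph{Sperner's theorem} \cite{Spe28}. An antichain in $\{\pm1\}^s$, for the
coordinatewise order, has at most $\binom{s}{\lfloor s/2\rfloor}\le2^ss^{-1/2}$ elements.
\item \emph{Rellich's theorem} \cite[Chapter II, \S6]{Kat76}. For Hermitian matrices $A$
and $W$, the eigenvalues and an orthonormal eigenbasis of $A+sW$ can be chosen analytic in
$s\in\R$. Consequently the $i$-th smallest eigenvalue $g(s)$ is Lipschitz, and for all but
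finitely many $s\in[0,1]$ we have $g'(s)=\langle\psi,W\psi\rangle$ for some unit
eigenvector $\psi$ belonging to $g(s)$.
\end{itemize}

Let $S$ be the disjoint union of finite sets $S_1,\dots,S_J$. For
$\omega,\omega'\in\{\pm1\}^S$, write $\omega\prec\omega'$ if $\omega\ne\omega'$ and
$\omega\le\omega'$ on the first block $S_j$ on which they differ. Nothing is required on the
later blocks.

\begin{lem}[cf.\ {\cite[Lemma 2.1]{Bou04}}]\label{sperner}
Suppose $\#S_j\ge h\ge1$ for all $j$. If $F\subset\{\pm1\}^S$ contains no pair
$\omega\prec\omega'$, then its uniform probability is at most $h^{-J/2}$.
\end{lem}

\begin{proof}
The projection of $F$ to $\{\pm1\}^{S_1}$ is an antichain, so it has probability at most
$h^{-1/2}$. Each fibre of $F$ over this projection satisfies the hypothesis for the blocks
$S_2,\dots,S_J$. The claim follows by induction on the number of blocks.
\end{proof}

\begin{lem}\label{wegner}
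Assume Theorem \ref{free} at level $k$. Let $\Lambda$ be a $(k+1)$-cube and $b\in\Lambda$.
Let $\mathcal A_b$ be the event that all bad $k$-cubes in $\Lambda$ lie in
$B=\Lambda_{5\ell}(b)\cap\Lambda$. Then
\[
\P\big(\mathcal A_b\text{ and }\dist(E,\sigma(H_\Lambda(\eps)))\le2\eta\big)\le\ell^{-40d}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: free sites.} Let $h=\lceil\ell^{0.05}\rceil$. For $1\le j\le J$ put
\[
r_j=\ell^{1.1+2j\tau}\le\ell^{1.2},\qquad
\mathcal C_j=\{b+(s,0,\dots,0):\ s\in10\ell\Z,\ r_j\le s\le2r_j\}.
\]
We call the points of these disjoint sets \emph{candidates}; they need not lie in
$\Lambda$. Each $\mathcal C_j$ has at least $h^2$ points, and there are at most $\ell$
candidates in all. Let $S_j$ be the set of $k$-free sites in $\mathcal C_j$, and let
$S=\bigcup_jS_j$.

For distinct candidates $m$, the sets $\Lambda_{4\ell}(m)\setminus\{m\}$ are disjoint and
contain no candidate. So $S$ is determined by the variables at the non-candidates, and the
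candidates are free independently, each with probability at least $\frac12$. Take $h$
disjoint groups of $h$ points in each $\mathcal C_j$. Outside an event of probability
$Jh2^{-h}$, every group contains a free site, and then $\#S_j\ge h$ for all $j$.

Condition on the variables at the non-candidates, and then on those at the candidates
outside $S$. The remaining vector $\eps|_S$ is uniform on $\{\pm1\}^S$. We identify
$t\in[-1,1]^S$ with its extension by the conditioned values.

The double $Q^+$ of a $k$-cube contains at most one point of $S$. If it contains one, then
by freeness $Q$ is good, and it is regular for all $t\in[-1,1]^S$. If it contains none,
then the conditioning decides whether $Q$ is good, and if it is good it is again regular for
all $t\in[-1,1]^S$. In particular the conditioning decides $\mathcal A_b$. Assume from now
on that $\mathcal A_b$ holds and that $\#S_j\ge h$ for all $j$. Then
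\begin{equation}\label{allt}
\text{every $k$-cube $Q\subset\Lambda$ with $Q\not\subset B$ is regular for all }t\in[-1,1]^S .
\end{equation}

\emph{Step 2: influences.} Let $t\in[-1,1]^S$, and let $\psi$ be a unit eigenvector of
$H_\Lambda(t)$ with eigenvalue within $e^{-\ell}$ of $E$. By \eqref{allt} and Lemma
\ref{max},
\[
|\psi(x)|\le e^{-\gamma\dist(x,B)}\max_B|\psi| ,
\]
and in particular $\max_B|\psi|^2\ge1/\#\Lambda$. The distance from a site $m\in S_j$ to
any point of $B$ is between $r_j-5\ell$ and $2r_j+5\ell$. Since $\gamma\le\log2$, it
follows that
\[
e^{-2r_j}\le\frac{2^{-2r_j-5\ell}}{\#\Lambda}\le\langle\psi,u_m\psi\rangle
\le\#\Lambda\cdot e^{-\gamma(r_j-5\ell)}\le e^{-\gamma r_j/2},\qquad m\in S_j .
\]
Moreover $\gamma\ge\ell^{-\tau}$, so $\gamma r_{j'}\ge\ell^\tau r_j\ge6r_j$ for $j'>j$.
Thus one site of $S_j$ outweighs all the later blocks together. Precisely, if
$\omega\prec\omega'$ first differ on $S_j$, then
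\begin{equation}\label{push}
\big\langle\psi,(D(\omega')-D(\omega))\psi\big\rangle
\ge2\lambda\big(e^{-2r_j}-\ell e^{-3r_j}\big)\ge\lambda e^{-2\ell^{1.2}}\ge5\eta .
\end{equation}

\emph{Step 3: counting.} For $1\le i\le\#\Lambda$, let $F_i$ be the set of
$\omega\in\{\pm1\}^S$ for which the $i$-th eigenvalue of $H_\Lambda(\omega)$ lies in
$[E-2\eta,E+2\eta]$. Suppose that $F_i$ contains a pair $\omega\prec\omega'$. Let $g(s)$ be
the $i$-th eigenvalue of $H_\Lambda((1-s)\omega+s\omega')$ for $0\le s\le1$.

By Rellich's theorem and \eqref{push}, $g'(s)\ge5\eta$ for almost every $s$ with
$|g(s)-E|\le e^{-\ell}$. Hence the truncation of $g$ at the levels $E\pm e^{-\ell}$ is
non-decreasing. Its values at $s=0$ and $s=1$ lie in $[E-2\eta,E+2\eta]$, so all its values
do. As $2\eta<e^{-\ell}$, the truncation equals $g$. But then $g'\ge5\eta$ almost
everywhere, while $g(1)-g(0)\le4\eta$. This is a contradiction.

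By Lemma \ref{sperner}, each $F_i$ therefore has probability at most
$h^{-J/2}\le\ell^{-50d}$. Summing over $i$ and removing the conditioning, we bound the
probability in the lemma by $Jh2^{-h}+\#\Lambda\cdot\ell^{-50d}\le\ell^{-40d}$.
\end{proof}

\subsection{Proof of Theorems \ref{good} and \ref{free}}
Assume both theorems at level $k$.

We begin with Theorem \ref{free}. Suppose that $m$ is $k$-free and that all $k$-cubes in
$\Lambda_{3L}(m)$ are good. Let $\Lambda$ be a $(k+1)$-cube with $m\in\Lambda^+$, so that
$\Lambda\subset\Lambda_{3L}(m)$, and let $t=\eps$ on $\Lambda^+\setminus\{m\}$. Every
$k$-cube $Q\subset\Lambda$ is regular for $t$: by freeness if $m\in Q^+$, and by goodness
otherwise. By Lemma \ref{couple}(b), $\Lambda$ is regular for $t$. So $m$ is $(k+1)$-free,
and the probability of failure has grown by at most $(6L+1)^d\ell^{-20d}\le L^{-1}$.

We turn to Theorem \ref{good}. Let $\Lambda$ be a $(k+1)$-cube. Two $k$-cubes with centers
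more than $4\ell$ apart are bad independently. So, outside an event of probability
$(\#\Lambda)^2\ell^{-40d}$, there is no such pair of bad cubes in $\Lambda$, and then
$\mathcal A_b$ holds for some $b\in\Lambda$. By Lemma \ref{wegner}, outside a further event
of probability $\#\Lambda\cdot\ell^{-40d}$, we also have
$\dist(E,\sigma(H_\Lambda(\eps)))>2\eta$.

Suppose both properties hold, and let $t=\eps$ on $\Lambda^+$. The good $k$-cubes in
$\Lambda$ are regular for $t$, and
\[
\|H_\Lambda(t)-H_\Lambda(\eps)\|\le2\lambda\sum_{|n|>L}2^{-|n|}\le\eta .
\]
By Lemma \ref{couple}(a), $\Lambda$ is regular for $t$. Therefore
\[
\P(\Lambda\text{ is bad})\le2(\#\Lambda)^2\ell^{-40d}\le C\ell^{-37d}\le L^{-20d}.
\]
This completes the induction. \qed

\section{Proof of Theorem \ref{main}: Elimination of the energy}\label{sec4}

Now $\ell_0$ is fixed and $I=[E^*-\delta,E^*]$. We write ``$E$-good'' to display the
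energy. For each $k$ put $\ell=\ell_k$ and $N=\ell^4$, and define
\[
A_i=\big\{x:\ \big||x|-4i\ell^2\big|\le\ell^2\big\}\quad(1\le i\le\ell),
\qquad A=\Lambda_{N^2}\setminus\Lambda_{3N}.
\]
Let $I_k$ be an $e^{-\ell}$-dense subset of $I$ with at most $e^\ell$ points. Let
$\bar\eps=\one_{\Lambda_{2N}}\eps$ and
$\Sigma_k=\sigma(H_{\Lambda_N}(\bar\eps))\cap[E^*-2\delta,\infty)$.

\begin{lem}\label{BC}
Almost surely, the following hold for all large $k$:
\begin{itemize}
\item[(i)] for each $E\in I_k$ there is an $i$ such that all $k$-cubes meeting $A_i$ are
$E$-good;
\item[(ii)] for each $E\in\Sigma_k$, all $k$-cubes meeting $A$ are $E$-good.
\end{itemize}
\end{lem}

\begin{proof}
Fix $E\in I_k$. By Theorem \ref{good}, the shell $A_i$ meets a bad $k$-cube with
probability at most $C\ell^{3d}\ell^{-20d}\le\ell^{-1}$. This event depends only on the
variables within distance $3\ell$ of $A_i$, so the $\ell$ events are independent. Hence (i)
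fails with probability at most $e^\ell\ell^{-\ell}$.

The set $\Sigma_k$ has at most $CN^d$ points and is determined by the variables in
$\Lambda_{2N}$. At most $CN^{2d}$ of the $k$-cubes meet $A$, and their doubles avoid
$\Lambda_{2N}$. Conditioning on $\bar\eps$ and using Theorem \ref{good}, we see that (ii)
fails with probability at most $CN^{3d}\ell^{-20d}=C\ell^{-8d}$.

Both bounds are summable in $k$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps$ as in Lemma \ref{BC}. Let $E'\in I$, and let $\psi\ne0$ satisfy
\[
H(\eps)\psi=E'\psi,\qquad|\psi(x)|\le(1+|x|)^d .
\]
We show that $\psi$ decays exponentially. Below, $k$ is large depending also on $\eps$ and
$\psi$.

Suppose that $|E-E'|\le e^{-\ell}$ and that all $k$-cubes meeting a set $Y$ are $E$-good.
Apply Lemma \ref{max} with $\Lambda=\Z^d$, $t=\eps$ and $X=\Z^d\setminus Y$, and use
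$1+|y|\le(1+|x|)(1+|x-y|)$. This gives
\begin{equation}\label{inside}
|\psi(x)|\le(1+|x|)^de^{-3\gamma s/4}\quad\text{whenever }\dist(x,\Z^d\setminus Y)\ge s\ge\ell .
\end{equation}

\emph{Step 1: $E'$ is close to $\Sigma_k$.} Take $E\in I_k$ within $e^{-\ell}$ of $E'$, and
the shell $A_i$ given by (i). Let $r=4i\ell^2$. By \eqref{inside},
\begin{equation}\label{shell}
|\psi(y)|\le e^{-\gamma\ell^2/4}\quad\text{if }\big||y|-r\big|\le\ell^2/2 .
\end{equation}
Let $\chi=\one_{\Lambda_r}$ and $\phi=\chi\psi$. Then $\phi$ is supported in $\Lambda_N$,
and
\[
\big((H(\eps)-E')\phi\big)(x)=\sum_yT(x-y)\big(\chi(y)-\chi(x)\big)\psi(y).
\]
In a non-zero term, $r$ lies between $|x|$ and $|y|$. So either $|x-y|\ge\ell^2/2$ or
\eqref{shell} applies to $y$. By \textbf{(H2)}, the sum is at most
$CN^de^{-\gamma\ell^2/4}$ in modulus for $x\in\Lambda_N$. Furthermore
$|D(\eps)-D(\bar\eps)|\le C2^{-N/2}$ on $\Lambda_N$, and $\|\phi\|$ stays bounded away from
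zero as $k\to\infty$ because $\psi\ne0$. It follows that
\[
\|(H_{\Lambda_N}(\bar\eps)-E')\phi\|\le e^{-\ell}\|\phi\| .
\]
So $H_{\Lambda_N}(\bar\eps)$ has an eigenvalue $E''$ with $|E''-E'|\le e^{-\ell}\le\delta$.
In particular $E''\in\Sigma_k$.

\emph{Step 2: decay.} By (ii), we may use \eqref{inside} with $E=E''$ and $Y=A$. If
$6N\le|x|\le N^2/2$, then $\dist(x,\Z^d\setminus A)\ge|x|/2$, and hence
\[
|\psi(x)|\le e^{-\gamma|x|/4}.
\]
The intervals $[6\ell_k^4,\ell_k^8/2]$ overlap for consecutive $k$, since
$\ell_{k+1}^4\le\ell_k^6$. So this bound holds for all large $|x|$.

In particular, every eigenfunction with eigenvalue in $I$ decays exponentially. By Lemma
\ref{shnol} below, a solution $\psi$ as above exists for spectrally almost every $E'\in I$,
and we have shown that it lies in $\ell^2(\Z^d)$. So the spectral measure on $I$ is carried
by the countable set of eigenvalues, which means that the spectrum in $I$ is pure point.
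\end{proof}

\appendix
\section{Shnol's theorem}\label{app}

The following fact is standard; see \cite{Han19} for long-range operators. We include the
usual proof for completeness.

\begin{lem}\label{shnol}
Let $H=H(\eps)$, and let $P$ be its projection-valued spectral measure. For $P$-almost
every $E$ there is $\psi\ne0$ with $H\psi=E\psi$ and $|\psi(x)|\le(1+|x|)^d$.
\end{lem}

\begin{proof}
Put $w_x=(1+|x|)^d$ and $\mu_{xy}(\cdot)=\langle\one_{\{x\}},P(\cdot)\one_{\{y\}}\rangle$.
The finite measure $\mu=\sum_xw_x^{-2}\mu_{xx}$ has the same null sets as $P$. By the
Cauchy--Schwarz inequality, $|\mu_{xy}(U)|\le w_xw_y\,\mu(U)$ for Borel sets $U$. So the
densities $f_{xy}=d\mu_{xy}/d\mu$ satisfy $|f_{xy}|\le w_xw_y$ and
$\sum_xw_x^{-2}f_{xx}=1$ almost everywhere. By \textbf{(H2)} and dominated convergence,
\[
\int_U\sum_zH(x,z)f_{zy}\,d\mu=\langle\one_{\{x\}},HP(U)\one_{\{y\}}\rangle
=\int_UEf_{xy}(E)\,d\mu(E).
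\]
Hence, for almost every $E$, each function $x\mapsto f_{xy}(E)/w_y$ solves $H\psi=E\psi$
with the required bound, and at least one of them is non-zero.
\end{proof}

\end{document}
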